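# A short proof of the necessary condition for $H^\infty$ well-posedness of $p$-evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ascanelli, Boiti and Zanghirati showed that $H^\infty$ well-posedness of a $p$-evolution equation forces a logarithmic bound on integrals of the imaginary part of its subprincipal coefficient. We give a short, self-contained proof. It uses the open mapping theorem, one change of variables, integration by parts and Fubini's theorem. The coefficients need only be continuous in time.

## 1. Introduction

Let $p\ge2$ be an integer, let $D=-i\partial$, and consider on $[0,T]\times\mathbb R$ the operator

$$
P=D_t+a_p(t)D_x^p+\sum_{j=0}^{p-1}a_j(t,x)D_x^j .
$$

Here $a_p\in C([0,T];\mathbb R)$ and $a_j\in C([0,T];\mathcal B^\infty)$ for $j<p$, where $\mathcal B^\infty$ is the space of smooth complex functions on $\mathbb R$ that are bounded with all their derivatives. We write

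$$
b=\operatorname{Im}a_{p-1}.
$$

The Cauchy problem

$$
Pu=f,\qquad u(0,\cdot)=g \tag{1}
$$

is *well posed in $H^\infty$* if, for all $f\in C([0,T];H^\infty)$ and $g\in H^\infty$, it has a unique solution $u\in C([0,T];H^\infty)$, depending continuously on the data (see, for example, [4]). The following is the main theorem of [3].

**Theorem 1** (Ascanelli–Boiti–Zanghirati). *Assume that $|a_p(t)|\ge m>0$ on $[0,T]$ and that (1) is well posed in $H^\infty$. Then there are $M,N>0$ such that*

$$
\sup_{x\in\mathbb R}\ \min_{0\le\tau\le t\le T}\int_{-\varrho}^{\varrho}b\big(t,x+pa_p(\tau)\theta\big)\,d\theta\le M\log(1+\varrho)+N\qquad\text{for all }\varrho>0. \tag{2}
$$

### Previous work

Conditions of this kind go back to Takeuchi [9] and Mizohata [8], who studied $L^2$ well-posedness of Schrödinger-type equations. The logarithmic condition for $H^\infty$ is due to Ichinose [6], for $p=2$ and time-independent coefficients; see also Takeuchi [10].

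The only proof of Theorem 1 for general $p$ that I know of is the one in [3], which follows Ichinose's method. It localizes solutions in phase space with a doubly indexed family of pseudodifferential operators. It then derives a reverse energy inequality for a weighted sum of the localized norms, using the $S^0_{0,0}$ calculus with remainders and the Calderón–Vaillancourt theorem. The same scheme is used for Gevrey classes in [2].

More elementary wave packet arguments are known for related statements. Akhunov [1] treats $p=3$ and well-posedness without loss of derivatives, with leading coefficients that are $C^1$ in time. Jeong and Oh [7] obtain a quantitative form of Mizohata's theorem by duality.

### What is new

The contribution of this paper is the proof. It uses no pseudodifferential operators, energy estimates or approximate solutions. It also gives a somewhat stronger statement, which needs neither uniqueness nor a lower bound on $|a_p|$ away from $t=0$.

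**Theorem 2.** *Assume that $a_p(0)\ne0$, and that (1) with $g=0$ has a solution in $C([0,T];H^\infty)$ for every $f\in C([0,T];H^\infty)$. Then there are $M_0>0$ and $R_0\ge2$ such that, for every $R\ge R_0$ and every compact interval $I$ of length at most $R$,*

$$
\frac1\delta\int_0^\delta\!\!\int_I b(t,x)\,dx\,dt\le M_0\log R,\qquad\text{where }\delta=R^{7-6p}\le T. \tag{3}
$$

*Theorem 2 implies Theorem 1.* Given $x$ and $\varrho$, put

$$
\kappa=p|a_p(0)|,\qquad I=[x-\kappa\varrho,\,x+\kappa\varrho],\qquad R_1=\max(R_0,2\kappa),\qquad R=R_1(1+\varrho).
$$

By (3), there is $t\in[0,\delta]$ with $\int_I b(t,\cdot)\le M_0\log R$. For this $t$ and for $\tau=0$, the integral in (2) equals $\kappa^{-1}\int_I b(t,\cdot)$. Hence (2) holds with $M=M_0/\kappa$ and $N=M\log R_1$. ∎

The proof of Theorem 2 rests on two observations.

* In suitable coordinates around a ray, $P$ is conjugate to $\partial_s-R^{-1}Q$, where $Q$ is a differential operator with bounded coefficients. Each use of the equation gains a factor $R^{-1}$ and loses $p$ derivatives. This loss is harmless, because we only want a *lower* bound for the solution.
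* Averaging over parallel rays turns bounds along rays into (3). The coefficients never have to be frozen in time.

Concentrating high-frequency data on a ray is the classical idea of [6, 8]. Turning solvability into an inequality goes back to Hörmander [5]. The induction in Lemma 3 below plays the role of the hierarchy of localized energies in [3, 6].

Section 2 contains the whole proof. Section 3 is a supplement on what can be proved from the equation $Pu=0$ alone.

## 2. Proof of Theorem 2

Throughout, $R$ is a large parameter and $x_0\in\mathbb R$ is the starting point of a ray. All constants, and all thresholds for $R$, are independent of $x_0$. The constants are also independent of $R$. We take $R$ so large that $\delta\le T$ and $a_p$ has no zero in $[0,\delta]$.

### Step 1. Solvability gives a bound

By the equation, a solution in $C([0,T];H^\infty)$ lies in $C^1([0,T];H^\infty)$. Thus

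$$
P:\{u\in C^1([0,T];H^\infty):u(0)=0\}\longrightarrow C([0,T];H^\infty)
$$

is a continuous linear surjection of Fréchet spaces. By the open mapping theorem, it maps the open set $\{\sup|u|<1\}$ onto a neighbourhood of $0$. Hence there are $C>0$ and $q\in\mathbb N$ such that every $f$ admits a solution of $Pu=f$, $u(0)=0$, with

$$
\sup_{t,x}|u(t,x)|\le C\sup_t\|f(t)\|_{H^q}. \tag{4}
$$

### Step 2. The operator near a ray

Put $n=R^6$, so that $\delta n^{p-1}=R$. Let $A(t)=\int_0^ta_p$. Define the ray, the phase and new coordinates by

$$
X(t)=x_0+pn^{p-1}A(t),\qquad \Phi=nx-n^pA(t),\qquad s=\frac t\delta,\qquad y=R^2\big(x-X(t)\big).
$$

With $Z=R^{-4}D_y$, the chain rule gives

$$
e^{-i\Phi}D_xe^{i\Phi}=n(1+Z),\qquad e^{-i\Phi}D_te^{i\Phi}=\delta^{-1}D_s-n^pa_p\,(1+pZ).
$$

Therefore $\delta e^{-i\Phi}Pe^{i\Phi}=D_s+R\,a_{p-1}(t,X(t))+iR^{-1}Q$, where $Q$ is defined by

$$
\begin{aligned}
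iR^{-1}Q={}&R^7a_p\big[(1+Z)^p-1-pZ\big]+R\big[a_{p-1}(t,X+R^{-2}y)-a_{p-1}(t,X)\big]\\
&+R\,a_{p-1}\big[(1+Z)^{p-1}-1\big]+\sum_{j\le p-2}R^{7-6(p-j)}a_j(1+Z)^j .
\end{aligned}
$$

For $|y|\le1$, the coefficients of these four terms are $O(R^{-1})$, $O(R^{-1})$, $O(R^{-3})$ and $O(R^{-5})$ respectively, and so are all their $y$-derivatives. Hence $Q=\sum_{j\le p}r_j(s,y)\partial_y^j$, where each $\partial_y^lr_j$ is continuous and bounded for $|y|\le1$, uniformly in $s$, $R$ and $x_0$.

The term $R\,a_{p-1}(t,X(t))$ does not depend on $y$, so a scalar integrating factor removes it. For $0\le s\le T/\delta$, set

$$
\Gamma(s)=-iR\int_0^sa_{p-1}\big(\delta\sigma,X(\delta\sigma)\big)\,d\sigma,\qquad
B(s)=\operatorname{Re}\Gamma(s)=R\int_0^sb\big(\delta\sigma,X(\delta\sigma)\big)\,d\sigma .
$$

Then, for $z=z(s,y)$,

$$
i\delta\,P\big(e^{i\Phi+\Gamma}z\big)=e^{i\Phi+\Gamma}\big(\partial_s-R^{-1}Q\big)z. \tag{5}
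$$

### Step 3. A lower bound

For $w\in C^\infty[-1,1]$ and $k=0,1,2,\dots$, define the weak norms

$$
|w|_k=\sup\Big\{\Big|\int w\psi\,dy\Big|:\ \psi\in C_c^\infty(-1,1),\ \|\psi\|_{C^k}\le1\Big\}.
$$

Clearly $|w|_k\le|w|_0\le\|w\|_{L^1(-1,1)}$. Integrating by parts to move $Q$ onto $\psi$ gives

$$
|Qw|_{k+p}\le C_k|w|_k. \tag{6}
$$

Fix a nonzero $\chi\in C_c^\infty(-1,1)$.

**Lemma 3.** *For every $K\in\mathbb N$ there is $c>0$ such that the following holds for all large $R$. Let $[s_0,s_1]\subset[0,1]$, let $z\in C([s_0,s_1];C^\infty[-1,1])$, and let $G\ge0$ be nondecreasing. Suppose that, for all $s\in[s_0,s_1]$,*

$$
z(s)=G(s)\chi+\frac1R\int_{s_0}^sQz\,d\sigma,\qquad \int_{s_0}^s|z(\sigma)|_0\,d\sigma\le R^KG(s).
$$

*Then $|z(s)|_0\ge c\,G(s)$ on $[s_0,s_1]$.*

*Proof.* Let $F_k(s)=\int_{s_0}^s|z(\sigma)|_k\,d\sigma$. By (6),

$$
|z(s)-G(s)\chi|_{k+p}\le C_kR^{-1}F_k(s). \tag{7}
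$$

Since $G$ and $F_k$ are nondecreasing and $s-s_0\le1$, integrating gives

$$
F_{k+p}\le|\chi|_0\,G+C_kR^{-1}F_k .
$$

Starting from $F_0\le R^KG$, induction yields $F_{lp}\le C'_lR^{K-l}G$ for $l=0,\dots,K$. Now (7) with $k=Kp$ gives

$$
|z(s)|_0\ge|z(s)|_{k+p}\ge\big(|\chi|_{k+p}-C_kC'_KR^{-1}\big)G(s).
$$

For large $R$ we may take $c=\frac12|\chi|_{k+p}>0$. ∎

### Step 4. The bound along a ray

Let $K=6(p+q)$. We claim that, for large $R$,

$$
B(s_1)-B(s_0)\le(K+2)\log R\qquad\text{whenever }0\le s_0\le s_1\le1. \tag{8}
$$

Take

$$
f=(i\delta)^{-1}e^{i\Phi+i\operatorname{Im}\Gamma(s)}\chi(y)\in C([0,T];H^\infty).
$$

Each $x$-derivative costs a factor $O(n)$, so $\sup_t\|f(t)\|_{H^q}\le C\delta^{-1}n^q=CR^{K-7}$. Let $u$ be a solution as in (4), and write $u=e^{i\Phi+\Gamma}z$. For large $R$,

$$
|z(s)|_0\le R^Ke^{-B(s)}. \tag{9}
$$

By (5), we have $(\partial_s-R^{-1}Q)z=e^{-B}\chi$ and $z(0)=0$. Integrating this equation and (9) in $s$ gives the two hypotheses of Lemma 3 on $[0,1]$, with $G(s)=\int_0^se^{-B}$. The lemma and (9) then give

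$$
c\int_0^{s}e^{-B(\sigma)}\,d\sigma\le R^Ke^{-B(s)}\qquad(0\le s\le1). \tag{10}
$$

Let $\beta=\sup|b|$, so that $|B'|\le\beta R$. If $s_1-s_0\le1/R$, then $B(s_1)-B(s_0)\le\beta$. Otherwise, take $s=s_1$ in (10) and keep only the integral over $[s_0,s_0+1/R]$. This gives

$$
c\,R^{-1}e^{-\beta}e^{-B(s_0)}\le R^Ke^{-B(s_1)}.
$$

In both cases (8) follows for large $R$.

### Step 5. Averaging over the rays

Write $X(\delta s)=x_0+\gamma(s)$. The function $\gamma$ does not depend on $x_0$. It is monotone on $[0,1]$, because $\gamma'(s)=pR\,a_p(\delta s)$.

Let $|I|\le R$. For each $x_0$, the set

$$
S(x_0)=\{s\in[0,1]:x_0+\gamma(s)\in I\}
$$

is an interval. It is empty unless $x_0\in I-\gamma([0,1])$, which is an interval of length at most $(1+p\max|a_p|)R$. By Fubini's theorem and (8),

$$
\begin{aligned}
\int_0^1\!\!\int_Ib(\delta s,x)\,dx\,ds
&=\int_{\mathbb R}\int_{S(x_0)}b\big(\delta s,x_0+\gamma(s)\big)\,ds\,dx_0\\
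&\le(1+p\max|a_p|)R\cdot\frac{(K+2)\log R}{R}.
\end{aligned}
$$

This is (3). Theorems 2 and 1 are proved. ∎

## 3. Supplement: the homogeneous equation

This section is not needed for Theorem 1.

The proof above uses the right-hand side $f$ in (1), whereas the argument in [3] specializes to $f=0$. The reason for using $f$ is that it gives (8) on *every* segment of a ray, which is what Step 5 needs.

At the corresponding point, at the end of Section 3 of the arXiv version of [3], inequalities stated for fixed $(t,\tau)$ are applied with $t$ and $\tau$ depending on the variable of integration. Justifying this by freezing the coefficients produces an error of size $\varrho\,\omega(\varrho/n^{p-1})$, where $\omega$ is a modulus of continuity in time and $n$ is a power of $\varrho$. For Hölder continuous coefficients this error can be made bounded. For merely continuous coefficients it need not be $O(\log\varrho)$. Step 5 has no such error.

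For comparison, we record what our method gives with $f=0$. Say that $(H_{t_0})$ holds if, for every $g\in H^\infty$, there is $u\in C([t_0,T];H^\infty)$ with

$$
Pu=0,\qquad u(t_0)=g,\qquad \sup_t\|u(t)\|_{L^2}\le C\|g\|_{H^q}.
$$

For small $t$ and $\delta$, put

$$
\tilde b=\frac{b}{p|a_p|},\qquad \omega(\delta)=\sup_{t\le\delta,\ x\in\mathbb R}|\tilde b(t,x)-\tilde b(0,x)| .
$$

**Proposition 4.** *Let $a_p(0)\neq0$ and $K=6(p+q)$.*

*(a) If $(H_{t_0})$ holds for all $t_0\in[0,T)$ with the same $C$ and $q$, then (3) and (2) hold.*

*(b) If $(H_0)$ holds, then for large $R$ and every compact interval $I$ with $|I|\le\sqrt R$,*

$$
\int_I\tilde b(0,x)\,dx\le(K+1)\log R+|I|\,\omega(\delta). \tag{11}
$$

*If in addition $\omega(\delta)=O(\delta^\varepsilon)$ for some $\varepsilon>0$, then (2) holds, even with the minimum replaced by the value at $t=\tau=0$.*

*Proof.* Let $[s_0,s_1]\subset[0,1]$ and assume $(H_{\delta s_0})$. We first show that, for large $R$,

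$$
B\ge B(s_0)\ \text{ on }[s_0,s_1]\quad\Longrightarrow\quad B(s_1)-B(s_0)\le(K+1)\log R. \tag{12}
$$

Solve $Pu=0$ with $u=e^{i\Phi}\chi(y)$ at $t=\delta s_0$, and write $u=e^{i\Phi+\Gamma(s)-\Gamma(s_0)}z$. Since $\|u(t)\|_{L^2}\le Cn^q$, the Cauchy–Schwarz inequality gives

$$
|z(s)|_0\le CRn^qe^{B(s_0)-B(s)}\le R^Ke^{B(s_0)-B(s)}\le R^K .
$$

By (5), Lemma 3 applies with $G=1$. It gives $c\le R^Ke^{B(s_0)-B(s_1)}$, which proves (12).

(a) Replacing $s_0$ by a minimum point of $B$ on $[s_0,s_1]$ does not decrease $B(s_1)-B(s_0)$. So (12) implies (8), and Step 5 applies.

(b) We select a subinterval, in the spirit of [3, Lemma 2.1]. Let $h=\tilde b(0,\cdot)-\omega(\delta)$, and choose a compact interval $J\subset I$, possibly a point, that maximizes $\int_Jh$. By maximality, $h$ has nonnegative integral over every subinterval of $J$ that shares an endpoint with $J$.

For large $R$ we have $|\gamma'|\ge|a_p(0)|R\ge|J|$ on $[0,1]$. So the ray starting at the appropriate endpoint $x_0$ of $J$ reaches the other endpoint at some $s_1\le1$. Along this ray,

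$$
B'=\tilde b(\delta s,x_0+\gamma)\,|\gamma'|\ge h(x_0+\gamma)\,|\gamma'| .
$$

Hence $B\ge0$ on $[0,s_1]$ and $B(s_1)\ge\int_Jh\ge\int_Ih$. Now (12) with $s_0=0$ gives (11).

For the last assertion, we may assume $\varepsilon\le\frac12$. Take $R=R_2(1+|I|)^{1/\varepsilon}$ with $R_2$ a large constant. Then $|I|\le R^\varepsilon$ and $\delta\le1/R$, so $|I|\,\omega(\delta)$ is bounded. For $I=[x-\kappa\varrho,x+\kappa\varrho]$, the left side of (11) is the integral in (2) at $t=\tau=0$. ∎

I do not know whether $(H_0)$ alone, in place of well-posedness of (1), implies (2) when the coefficients are merely continuous in time.
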